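\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Pp}{\mathbb{P}}

\title{Independence of $\ell$-adic Galois representations\\ attached to different varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

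\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be smooth projective varieties over a finitely generated field $K$ of
characteristic zero. Suppose that for one prime their algebraic monodromy groups share no
simple factor. We prove that the fields cut out by their semisimplified $\ell$-adic cohomology,
for all primes $\ell$ together, are linearly disjoint over the maximal abelian extension of a
finite extension of $K$. This follows from a decomposition theorem, valid for every separated
scheme of finite type: over such a field the adelic Galois image is the product of its parts
in the simple factors of the monodromy groups. No conjecture is assumed and no prime is
excluded. We deduce a finiteness theorem for cohomology with torsion coefficients, and the
stability of Larsen's maximality conjecture under direct sums.
\end{abstract}

\section{Introduction}

Let $K$ be a finitely generated field of characteristic zero and $\Ll$ the set of primes.
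A {\em family} $\rho=(\rho_\ell)_{\ell\in\Ll}$ consists of continuous representations of
$\Gal_K$ on finite-dimensional $\Qq_\ell$-vector spaces. We write $\rho^\sss$ for its
semisimplification, $K(\rho_\ell)$ for the field cut out by $\rho_\ell$, and $K(\rho)$ for the
compositum of all $K(\rho_\ell)$. We call $\rho$ {\em geometric} if it is a finite direct sum
of families
$$(\Hrm^q(X_{\ol K},\Qq_\ell(d)))_{\ell\in\Ll}\quad\mbox{or}\quad
(\Hrm^q_{\mathrm c}(X_{\ol K},\Qq_\ell(d)))_{\ell\in\Ll}$$
with $X/K$ separated and of finite type. We call it {\em pure} if, in addition, all the schemes
$X$ are smooth and projective.

Serre's conjectures \cite[Sections 10 and 11]{Se94} predict that the adelic Galois image of a
motive is essentially as large as the algebraic relations in its cohomology allow. This implies
two kinds of independence. The first is independence {\em between primes}. It was proved by Serre
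\cite{Se13} over number fields, and by Gajda and Petersen \cite{GP} over finitely generated
fields. The second is independence {\em between varieties}. Its prototype is Serre's theorem on
the torsion fields of two elliptic curves \cite[Section 6]{Se72}. In this paper we prove the
second kind of independence for all smooth projective varieties.

Let $G_\ell(\rho)$ be the identity component of the Zariski closure of
$\rho_\ell^\sss(\Gal_K)$, and let $S_\ell(\rho)$ be its derived group. This is a semisimple
group over $\Qq_\ell$. Its minimal non-trivial connected normal $\Qq_\ell$-subgroups will be
called its {\em factors}. Two families $\rho$ and $\sigma$ are {\em disjoint at $\ell$} if
$$S_\ell(\rho\oplus\sigma)=S_\ell(\rho)\times S_\ell(\sigma),$$
that is, if no factor of $S_\ell(\rho\oplus\sigma)$ acts non-trivially on both summands.
Disjoint families can still share cyclotomic fields and division fields of CM abelian varieties.
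We therefore work over maximal abelian extensions.

\begin{thm}\label{main}
Let $\rho^{(1)},\dots,\rho^{(s)}$ be pure families over $K$. Assume that any two of them are
disjoint at some prime. Then there is a finite extension $E/K$ such that the fields
$$E^\ab K(\rho_\ell^{(j),\sss})\qquad(1\le j\le s,\ \ell\in\Ll)$$
are linearly disjoint over $E^\ab$. Conversely, if such an $E$ exists, then any two of the
families are disjoint at every prime.
\end{thm}

The hypothesis can be certified at a single place. Let $K$ be a number field, and let $\rho$ and
$\sigma$ be cohomology groups of odd degree of smooth projective varieties, of dimensions
$2a>0$ and $2b>0$. Suppose that at one place of good reduction the Frobenius eigenvalues on
$\rho\oplus\sigma$ generate a multiplicative group of rank $a+b+1$. For $\ell$ prime to that
place, $G_\ell(\rho\oplus\sigma)$ then has rank $\ge a+b+1$, while $G_\ell(\rho)$ and
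$G_\ell(\sigma)$ have ranks $\le a+1$ and $\le b+1$. The two determinants give one relation
between the centres. Hence the semisimple ranks add up, and $\rho$ and $\sigma$ are disjoint
at $\ell$.

We obtain Theorem \ref{main} from the following statement, which has no hypothesis on the
monodromy groups.

\begin{thm}\label{split}
Let $\rho$ be a geometric family over $K$. There is a finite extension $E/K$ such that the
groups $\Pi:=\Gal_{E^\ab}$ and $\Delta_\ell:=\rho_\ell^\sss(\Pi)$ have the following properties.
\begin{enumerate}
\item[a)] The homomorphism $\Pi\to\prod_{\ell\in\Ll}\Delta_\ell$ is surjective.
\item[b)] For every $\ell$ the group $\Delta_\ell$ is open in $S_\ell(\rho)(\Qq_\ell)$. It is the
product of the pairwise commuting subgroups $\Delta_\ell\cap F(\Qq_\ell)$, where $F$ runs through
the factors of $S_\ell(\rho)$.
\item[c)] For almost all $\ell$ the group $\Delta_\ell$ is perfect and generated by its
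$\ell$-Sylow subgroups.
\end{enumerate}
\end{thm}

This also describes the intersection of the two fields when the families are not disjoint.

\begin{coro}\label{meet}
Let $\rho$ and $\sigma$ be geometric families, let $n=\dim(\rho\oplus\sigma)$, and let $E$ be as
in Theorem \ref{split} for $\rho\oplus\sigma$. Let $C_\ell$ be the product of the adjoint groups
of those factors of $S_\ell(\rho\oplus\sigma)$ which act non-trivially on both summands, and let
$M/E^\ab$ be cut out by $\Pi\to\prod_\ell C_\ell(\Qq_\ell)$. Then
$E^\ab K(\rho^\sss)\cap E^\ab K(\sigma^\sss)$ is an abelian extension of $M$ of exponent
dividing $n!$.
\end{coro}

In the next statement $\rho$ is not semisimplified. Part b) extends Zarhin's theorem \cite{Za} on
the torsion over $K^\ab$ of abelian varieties without CM factors.

\begin{coro}\label{torsion}
Let $\rho$ and $\sigma$ be pure families which are disjoint at some prime.
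\begin{enumerate}
\item[a)] The field $K(\rho)\cap K(\sigma^\sss)$ lies in $E^\ab$ for some finite extension $E/K$.
\item[b)] Let $\sigma=(\Hrm^q(Y_{\ol K},\Qq_\ell(d)))_\ell$ with $Y$ smooth and projective.
Assume that for one $\ell$ the group $S_\ell(\sigma)$ has no zero weight on $\sigma_\ell^\sss$.
Then only finitely many elements of $\Hrm^q(Y_{\ol K},\Qq/\Zz(d))$ are fixed by the absolute
Galois group of $K^\ab K(\rho)$.
\end{enumerate}
\end{coro}

Let $A_\ell(\rho)$ be the image of $\rho_\ell^\sss(\Gal_K)\cap G_\ell(\rho)(\Qq_\ell)$ in the
adjoint group of $S_\ell(\rho)$. We call $\rho$ {\em maximal} if, for almost all $\ell$, the
inverse image of $A_\ell(\rho)$ in the $\Qq_\ell$-points of the simply connected cover is
hyperspecial. Larsen's conjecture asserts that all pure families are maximal.

\begin{coro}\label{max}
\begin{enumerate}
\item[a)] A direct sum of geometric families is maximal if and only if each summand is maximal.
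\item[b)] Let $\rho$ and $\sigma$ be pure, with $\sigma$ maximal. If
$S_\ell(\rho\oplus\sigma)\to S_\ell(\sigma)$ is an isogeny for one prime $\ell$, then $\rho$ is
maximal.
\end{enumerate}
\end{coro}

Abelian varieties give maximal families by \cite{HL20}. So a pure family is maximal as soon as
one of its members lies in the Tannakian category generated by the Tate module of an abelian
variety.

Results like Theorem \ref{main} have so far come from a determination of the individual images.
After \cite{Se72} this was done for pairs of modular forms by Ribet \cite{Ri} and Loeffler
\cite{Loe}. For the algebraic monodromy groups of products of abelian varieties see Lombardo
\cite{Lom} and Commelin \cite{Com}. Part b) of Theorem \ref{split} follows easily at the large
primes where the image is hyperspecial. This is known for a set of primes of density one
(Larsen \cite{La}). It is known for almost all primes in type A, for abelian varieties, and for
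hyper-K\"ahler varieties (Hui and Larsen \cite{HL16,HL20}, Tang and Zou \cite{TZ}). For a general
variety there may be infinitely many other primes, and at each of them two unrelated
representations might be linked by a congruence. We prove that this does not happen.

We do not prove Larsen's conjecture itself, and so we fall short of the full adelic open image
conjecture. For instance, we cannot exclude that an image in $\mathrm{Sp}_4$ reduces into
$\mathrm{SL}_2\times\mathrm{SL}_2$ for infinitely many $\ell$. Theorem \ref{split} confines the
remaining problem to the individual factors. A rational description of the $2$-adic algebraic
monodromy groups has been announced (see its use in \cite[Section 8]{Is}); we do not rely on it.

The deep arithmetic inputs of the proof are Hui's theorems on ranks over number fields
\cite{Hui13,Hui15}. We transport them to finitely generated fields with the help of \cite{GP}.
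Petersen \cite{Pe} has already combined these tools to study independence between primes over
abelian extensions. The idea of constraining a compact group by its $\ell$-rank comes from
\cite{Hui15,HL16}, and Goursat's lemma is used as in \cite{Se72,Ri}. The additional step is
Proposition \ref{local}: a compact group of full $\ell$-rank has a perfect commutator subgroup,
however far it is from being maximal, and this forces it to split.

\begin{center}{\bf Notation and Preliminaries}\end{center}

``Almost all'' means all but finitely many. The rank of an algebraic group is its absolute rank.
Commutator subgroups of profinite groups are understood to be closed. For a profinite group
$\Gamma$ and a prime $\ell$, we denote by $\Gamma^+$ the closed subgroup generated by the
$\ell$-Sylow subgroups. A {\em pro-$\ell$ element} is an element of an $\ell$-Sylow subgroup.
The formation of $\Gamma^+$ commutes with surjections, and every open subgroup of index $<\ell$
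contains $\Gamma^+$.

Let $\ell\ge5$. Suppose that a finite simple group is the central quotient of
$\underline H(\Ff_{\ell^f})$, with $\underline H$ absolutely almost simple and simply connected.
Then its {\em $\ell$-rank} is $f\cdot\rk\underline H$. All other finite simple groups have
$\ell$-rank $0$. This is well defined (cf.\ \cite[Section 3]{Hui15}). If $\Gamma$ has an open
pro-$\ell$ subgroup, we let $r_\ell(\Gamma)$ be the sum of the $\ell$-ranks of its composition
factors. Thus $r_\ell$ is additive in short exact sequences.

If $R/\Ff_\ell$ is connected reductive, then $R(\Ff_\ell)^+$ is the image of the
$\Ff_\ell$-points of the simply connected cover of the derived group. It is perfect, it contains
the commutator subgroup of $R(\Ff_\ell)$, and all its simple quotients have positive $\ell$-rank.
Its $\ell$-rank is the semisimple rank of $R$.

Let $\ell\ge2n$ and $H\subset\GL_n(\Ff_\ell)$. We denote by $\mf n(H)$ the $\Ff_\ell$-span of the
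logarithms of the unipotent elements of $H$. Let $H^\sss$ be the image of $H$ on the graded space
of a composition series of $\Ff_\ell^n$. Let $N(H)$ be the algebraic group generated by the
one-parameter groups $z\mapsto\exp(z\log u)$ with $u\in H^\sss$ unipotent.

We use the following known results.

{\bf (A)} (Nori \cite[Theorems A and B]{No}.) {\em There is a constant $c(n)$ such that, for
$\ell>c(n)$ and $H\subset\GL_n(\Ff_\ell)$, one has $\Lie N(H)=\mf n(H^\sss)$ and
$N(H)(\Ff_\ell)^+=(H^\sss)^+$.}

The connected group $N(H)$ acts semisimply and is generated by unipotent groups, so it is
semisimple. Hence $r_\ell(H)=\rk N(H)$. We take $c(n)$ increasing in $n$ and at least
$\max(2n,5)$.

{\bf (B)} (Hui \cite[Theorem 3.19]{Hui13}.) {\em For a pure family $\rho$ over a number field,
the formal character of $S_\ell(\rho)$ acting on $\rho_\ell^\sss$ is independent of $\ell$.}

{\bf (C)} (Hui \cite[Theorem A and Section 2.3]{Hui15}.) {\em Let $Z$ be a smooth projective
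variety over a number field $k$, let $\rho=(\Hrm^i(Z_{\ol k},\Qq_\ell))_\ell$, and let
$\varphi_\ell\colon\Gal_k\to\GL_n(\Ff_\ell)$ be the semisimplified reduction of $\rho_\ell$.
There is a finite extension $L/k$ such that, for almost all $\ell$, the group
$N(\varphi_\ell(\Gal_k))$ has the same rank as $S_\ell(\rho)$, and $\varphi_\ell(\Gal_L)$ is a
subgroup of $R_\ell(\Ff_\ell)$ for a connected reductive group $R_\ell\subset\GL_{n,\Ff_\ell}$,
of index bounded independently of $\ell$.}

{\bf (D)} (Gajda and Petersen \cite[Theorem 1.1, Lemma 3.5 a) and Section 4]{GP}.) {\em Let $Z/K$
be smooth and projective and $\rho=(\Hrm^i(Z_{\ol K},\Qq_\ell))_\ell$.
\begin{enumerate}
\item[1)] For some finite extension $E/K$ the map $\Gal_E\to\prod_\ell\rho_\ell(\Gal_E)$ is
surjective.
\item[2)] For some finite extension $E/K$ one has
$\rho_\ell(\Gal_{\ol\Qq E})\subset\rho_\ell(\Gal_E)^+$ for almost all $\ell$.
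\end{enumerate}}

{\bf (E)} (Serre; see \cite[Proposition 6.14]{LP} and \cite[10.6]{Se89}.) {\em Let $\rho$ be a
pure family over $K$.
\begin{enumerate}
\item[1)] For some finite extension $E/K$ all the groups $\rho_\ell^\sss(\Gal_E)$ have connected
Zariski closure.
\item[2)] Suppose that $\rho$ factors through $\pi_1(U)$, where $U$ is a normal $\Qq$-variety with
function field $K$. For every finite $I\subset\Ll$ there is a closed point $P\in U$ whose
decomposition group has open image in $\rho_\ell(\Gal_K)$ for all $\ell\in I$.
\end{enumerate}}

\section{Compact groups of full $\ell$-rank}

This section is group theoretic. Its goal is the following criterion.

\begin{prop}\label{local}
Let $\ell>c(n^2)$. Let $G\subset\GL_{n,\Qq_\ell}$ be a connected reductive group with derived
group $S$, and let $\Gamma\subset G(\Qq_\ell)$ be compact. Assume that $\Gamma/\Gamma^+$ is
abelian and that $r_\ell(\Gamma)\ge\rk S$. Put $\Delta:=[\Gamma,\Gamma]$.
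\begin{enumerate}
\item[a)] The group $\Delta$ is perfect, $\Delta=\Delta^+$, and $r_\ell(\Delta)=\rk S$.
\item[b)] Every element of $\Gamma^+$ is the product of an element of $\Delta$ and a central
element of $G(\Qq_\ell)$.
\item[c)] The group $\Delta$ is the product of its intersections with the factors of $S$.
\end{enumerate}
\end{prop}

Throughout the section $\Ff$ is an algebraic closure of $\Ff_\ell$. For
$H\subset\GL_n(\Ff_\ell)$, passage to the graded space of a composition series gives a linear
$H$-equivariant map
$$\gr\colon\mf n(H)\longrightarrow\mf n(H^\sss)=\Lie N(H).$$
It is surjective, because every lift of a unipotent element of $H^\sss$ is unipotent. It
preserves characteristic polynomials, also after extension of scalars to $\Ff$.

\begin{lemm}\label{mono}
If $\ell>c(n)$ and $H'\subset H\subset\GL_n(\Ff_\ell)$, then $r_\ell(H')\le r_\ell(H)$.
\end{lemm}

{\em Proof.} Let $\mf c$ be the Lie algebra of a maximal torus of $N(H)_\Ff$. The semisimple part
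of any element of $\Lie N(H)\otimes\Ff$ is conjugate into $\mf c$. Hence $\mf n(H)\otimes\Ff$ and
$\mf c$ have the same set of characteristic polynomials. This set has dimension
$\dim\mf c=r_\ell(H)$. Now use $\mf n(H')\subset\mf n(H)$.\hfill$\Box$

In the next three lemmas, $\ell>c(n)$ and $V$ is a $\Qq_\ell$-vector space of dimension $n$.
We let $S\subset\GL(V)$ be a connected semisimple group of rank $t$, and $D\subset S(\Qq_\ell)$ a
compact subgroup. Choose a $D$-stable lattice $\Lambda\subset V$, and let $\ol D$ be the image of
$D$ in $\GL(\Lambda/\ell)$. Put
$$\mf s:=\Lie S\cap\End(\Lambda),\qquad \ol{\mf s}:=\mf s/\ell\mf s.$$
As $\mf s$ is saturated in $\End(\Lambda)$, we may regard $\ol{\mf s}$ as a $D$-submodule of
$\End(\Lambda/\ell)$. We make no assumption on the reduction of $S$ itself.

\begin{lemm}\label{log}
\begin{enumerate}
\item[a)] One has $\mf n(\ol D)\subset\ol{\mf s}$.
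\item[b)] If $u=1+\ell^mB\in D$ with $m\ge1$ and $B\in\End(\Lambda)$, then $B\bmod\ell$ lies in
$\ol{\mf s}$.
\end{enumerate}
\end{lemm}

{\em Proof.} Let $u\in D$ have unipotent reduction $\ol u$. Then $(u-1)^n\in\ell\,\End(\Lambda)$.
So the $j$-th term of the series $\log u$ has valuation at least $\lfloor j/n\rfloor-v_\ell(j)$.
This is $\ge0$ for $j<n$. It is $\ge1$ for $j\ge n$, because $\ell\ge2n$. Hence $\log u$ lies in
$\End(\Lambda)$ and reduces to $\log\ol u$. Moreover $\log u=\ell^{-e}\log(u^{\ell^e})$ for all
$e$, so $\log u\in\Lie S$. This proves a). In b) we have
$\ell^{-m}\log u\equiv B\pmod\ell$, and $\ell^{-m}\log u\in\mf s$.\hfill$\Box$

\begin{lemm}\label{rank}
\begin{enumerate}
\item[a)] One has $r_\ell(D)\le t$.
\item[b)] If $r_\ell(D)=t$, then the $D$-module $\ol{\mf s}$ has no trivial composition factor.
\item[c)] If $r_\ell(D)=t$ and $W\subset V$ is an $S$-submodule without zero weight, then the
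$D$-module $\ol W:=(W\cap\Lambda)/\ell$ has no trivial composition factor.
\end{enumerate}
\end{lemm}

{\em Proof.} Let $\mathcal O$ be the valuation ring of $\ol\Qq_\ell$, with residue field $\Ff$.
Fix a maximal torus $T$ of $S_{\ol\Qq_\ell}$, and let $\lambda_1,\dots,\lambda_n$ be its weights
on $V$. They generate the character group. So they embed the cocharacter group $X_*(T)$ in
$\Zz^n$ as a direct summand, and
$$\mf a:=X_*(T)\otimes\Ff\subset\Ff^n$$
has dimension $t$. Each character of $T$ defines a linear form on $\mf a$.

Let $\ol x\in\ol{\mf s}\otimes\Ff$, and lift it to $x\in\mf s\otimes\mathcal O$. The semisimple
part of $x$ is conjugate under $S(\ol\Qq_\ell)$ to some $x'\in\Lie T$. The numbers
$\lambda_j(x')$ are the eigenvalues of $x$, so they lie in $\mathcal O$. Thus
$x'\in X_*(T)\otimes\mathcal O$. Let $a\in\mf a$ be the reduction of $x'$. Reducing
characteristic polynomials, we find:
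\begin{enumerate}
\item[(i)] The eigenvalues of $\ol x$ on $\Lambda\otimes\Ff$ are the coordinates of $a$.
\item[(ii)] The eigenvalues of $\ad\,\ol x$ on $\ol{\mf s}\otimes\Ff$ are $0$, taken $t$ times,
and the values $\alpha(a)$ of the roots $\alpha$ of $S$.
\item[(iii)] The eigenvalues of $\ol x$ on $\ol W\otimes\Ff$ are the values $\lambda(a)$ of the
weights $\lambda$ of $W$.
\end{enumerate}

Put $N:=N(\ol D)$, and let $\mf c$ be the Lie algebra of a maximal torus of $N_\Ff$. After
diagonalization, $\mf c$ is a subspace of $\Ff^n$ of dimension $r_\ell(D)$. Every $y\in\mf c$
equals $\gr\ol x$ for some $\ol x\in\mf n(\ol D)\otimes\Ff$. By Lemma \ref{log} and (i), $y$ is
obtained from a point of $\mf a$ by permuting the coordinates. As $\Ff$ is infinite, $\mf c$ lies
in a single permuted copy of $\mf a$. This proves a).

Assume now that $r_\ell(D)=t$. After renumbering the coordinates of $\mf c$ we have
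$\mf c=\mf a$. Consider the linear forms $z_i$ and $z_i-z_j$ ($i\ne j$) on $\Ff^n$. Choose
$y\in\mf c$ so that the only forms in this list which vanish at $y$ are those which vanish on all
of $\mf a$. Choose $\ol x\in\mf n(\ol D)\otimes\Ff$ with $\gr\ol x=y$, and let $a\in\mf a$ be
attached to $\ol x$ as above. Since $a$ is a permutation of $y$, equally many forms of the list
vanish at $a$ and at $y$. Therefore a form of the list vanishes at $a$ only if it vanishes
on $\mf a$.

Every root $\alpha$ is a difference $\lambda_i-\lambda_j$. It does not vanish on $\mf a$, since
$\langle\alpha,\alpha^\vee\rangle=2$. For a non-zero weight $\lambda$ of $V$ there is a root
$\alpha$ with $0<|\langle\lambda,\alpha^\vee\rangle|<n$, so $\lambda$ does not vanish on $\mf a$
either. By (ii) and (iii) we conclude:
\begin{equation}\label{regular}
\mbox{$0$ has multiplicity exactly $t$ for $\ad\,\ol x$ on $\ol{\mf s}\otimes\Ff$,
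and $\ol x$ is invertible on $\ol W\otimes\Ff$.}
\end{equation}

For unipotent $u\in\ol D$, the operator $\log u$ is a polynomial in $u-1$ without constant term.
As $\ell\ge2n$, the operator $\ad(\log u)=\log\Ad(u)$ is likewise a polynomial in $\Ad(u)-1$
without constant term. Consequently $\ol x$ acts, after extension of scalars, on every
$D$-subquotient of $\ol W$ or of $\ol{\mf s}$, and it acts by zero on the trivial ones. So c)
follows from (\ref{regular}).

For b), consider the $D$-submodules
$$\ker(\gr)\subset\mf n(\ol D)\subset\ol{\mf s}.$$
The middle quotient is $\Lie N$. On $\Lie N\otimes\Ff$ the operator $\ad\,\ol x$ acts as
$\ad\,y$, and it kills the $t$-dimensional space $\mf c$. By (\ref{regular}) it is therefore
invertible on $\ker(\gr)\otimes\Ff$ and on $(\ol{\mf s}/\mf n(\ol D))\otimes\Ff$. So these two
modules have no trivial composition factor. Finally, $N$ is semisimple of rank $<n$ and
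$\ell>\max(n,5)$. Hence $\Lie N\otimes\Ff$ is a direct sum of non-abelian simple ideals. A
trivial $D$-subquotient of $\Lie N$ would be killed by $\ad(\Lie N)$, by (A), and so it must be
zero.\hfill$\Box$

\begin{lemm}\label{perfect}
If $D=D^+$ and $r_\ell(D)=t$, then $D$ is perfect, and each finite simple quotient of $D$ has
positive $\ell$-rank.
\end{lemm}

{\em Proof.} The abelianization of $D$ is a pro-$\ell$ group. So it suffices for the first claim
to show that every continuous homomorphism $\chi\colon D\to\Zz/\ell$ is zero.

For $m\ge1$ let $D_m$ be the kernel of $D$ on $\Lambda/\ell^m$. By Lemma \ref{log} b), the
quotient $D_m/D_{m+1}$ is isomorphic to a $D$-submodule of $\ol{\mf s}$. If $\chi$ kills
$D_{m+1}$, it induces a $D$-invariant linear form on this submodule. That form is zero by Lemma
\ref{rank} b). Since $\chi$ kills $D_m$ for large $m$, it factors through $\ol D$.

Let $\mathcal E_j\subset\End(\Lambda/\ell)$ consist of the maps which lower the chosen composition
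series by at least $j$ steps. For $j\ge1$ put $U_j:=\ol D\cap(1+\mathcal E_j)$. By Lemma
\ref{log} a), the logarithm induces an injective $D$-equivariant homomorphism
$$U_j/U_{j+1}\longrightarrow(\ol{\mf s}\cap\mathcal E_j)/(\ol{\mf s}\cap\mathcal E_{j+1}).$$
The same descending induction shows that $\chi$ kills $U_1$. Hence $\chi$ factors through
$\ol D/U_1=\ol D^\sss$. By (A) this group equals $N(\ol D)(\Ff_\ell)^+$, which is perfect. Thus
$\chi=0$.

A finite simple quotient of $D$ is now non-abelian. The kernel of $D\to\ol D^\sss$ is a
pro-$\ell$ group, so this simple group is a quotient of $N(\ol D)(\Ff_\ell)^+$. Hence it has
positive $\ell$-rank.\hfill$\Box$

{\em Proof of Proposition \ref{local}.} On an absolutely irreducible $S$-module of dimension $m$
the centre of $S$ acts by $m$-th roots of unity. So the centre of $S$ is killed by $e:=n!$, which
is prime to $\ell$. Let $C$ be the connected centre of $G$, and $C_1$ the maximal pro-$\ell$
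subgroup of $C(\Qq_\ell)$. Then $C_1\cap S(\Qq_\ell)=1$. Put
$$\Gamma_1:=C_1\Gamma,\qquad D:=(\Gamma_1\cap S(\Qq_\ell))^+.$$

We claim that $\Gamma_1^+=C_1D$. The kernel of the isogeny $C\to G/S$ is killed by $e$. So there
is a homomorphism $\psi\colon G/S\to C$ whose composite with this isogeny is the $e$-th power map.
Let $u\in\Gamma_1$ be a pro-$\ell$ element, and put $z:=\psi(uS)^{1/e}\in C_1$. Then $z^{-1}u$ is
a pro-$\ell$ element of $\Gamma_1\cap S(\Qq_\ell)$. This proves the claim.

It follows that $r_\ell(D)=r_\ell(\Gamma_1)=r_\ell(\Gamma)\ge\rk S$. By Lemmas \ref{rank} a) and
\ref{perfect}, $r_\ell(D)=\rk S$ and $D$ is perfect. As $\Gamma/\Gamma^+$ is abelian, we obtain
$$D\subset[\Gamma_1,\Gamma_1]=\Delta\subset\Gamma^+\cap S(\Qq_\ell)\subset
C_1D\cap S(\Qq_\ell)=D.$$
So $\Delta=D$, which proves a) and b).

For c) we may assume that $S$ has at least two factors. Let $F$ be one of them and $F'$ the
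product of the others. Write $\Delta^\ad$, $\Delta_F$ and $\Delta_{F'}$ for the images of $\Delta$
in the adjoint groups of $S$, $F$ and $F'$. By Goursat's lemma, $\Delta^\ad$ is the fibre product
of $\Delta_F$ and $\Delta_{F'}$ over a common quotient $Q$. We apply Lemma \ref{rank} a) to the
adjoint representations, whose dimensions are at most $n^2$. This gives
$$\rk S=r_\ell(\Delta^\ad)=r_\ell(\Delta_F)+r_\ell(\Delta_{F'})-r_\ell(Q)
\le\rk F+\rk F'-r_\ell(Q).$$
Hence $r_\ell(Q)=0$, and $Q=1$ by Lemma \ref{perfect}. As $F$ was arbitrary,
$\Delta^\ad=\prod_F\Delta_F$.

Let $B_F\subset\Delta$ be the inverse image of the direct factor $\Delta_F$. Over $\ol\Qq_\ell$,
each element of $B_F$ is the product of a point of $F$ and a central element. So the groups $B_F$
commute with one another, and $[B_F,B_F]\subset F(\Qq_\ell)$. They generate $\Delta$. Therefore
$\Delta=[\Delta,\Delta]$ is the product of the groups $[B_F,B_F]$, and c) follows.\hfill$\Box$

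\section{Galois images over finitely generated fields}

We first reduce an arbitrary geometric family to a single cohomology group of a smooth projective
variety. For such a group we then verify the hypotheses of Proposition \ref{local}.

\begin{lemm}\label{single}
Let $\rho$ be a geometric family over $K$. There are a finite extension $K'/K$, a smooth
projective geometrically connected variety $Z/K'$ and an integer $i$ with the following property.
For every finite extension $E/K'$ and every $\ell$, each irreducible constituent of
$\rho_\ell|\Gal_{E^\ab}$ is a constituent of $\Hrm^i(Z_{\ol K},\Qq_\ell)|\Gal_{E^\ab}$.
\end{lemm}

{\em Proof.} There are a finite extension $K'/K$ and smooth projective geometrically connected
$K'$-varieties $X_1,\dots,X_h$, independent of $\ell$, such that each constituent of
$\rho_\ell|\Gal_{K'}$ occurs in a Tate twist of some $\Hrm^q(X_{j,\ol K},\Qq_\ell)$. For
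cohomology with compact support this follows from resolution of singularities and the excision
sequence, by induction on the dimension. For ordinary cohomology one takes a proper hypercovering
by complements of strict normal crossings divisors in smooth projective varieties, and uses the
descent and weight spectral sequences (cf.\ \cite[6.2 and 8.1]{De}). Only finitely many terms
contribute to a given degree.

Put $X:=X_1\times\dots\times X_h$. By the K\"unneth formula its cohomology contains that of each
$X_j$. We may assume that $\sqrt{-1}\in K'$. Let $A$ be the elliptic curve $y^2=x^3-x$, and put
$$m:=\dim X+1,\qquad Z:=X\times A\times\Pp^m,\qquad i:=2m+1.$$
Then $\Hrm^i(Z)$ contains a Tate twist of $\Hrm^q(X)$ for each odd $q$, and a Tate twist of
$\Hrm^q(X)\otimes\Hrm^1(A)$ for each even $q$. The group $\Gal_{E^\ab}$ acts trivially on
$\Qq_\ell(1)$. It acts trivially on $\Hrm^1(A)$ as well, because $A$ has complex multiplication
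over $K'$.\hfill$\Box$

The varieties which define a pure family $\rho$ spread out to smooth projective schemes over some
normal $\Qq$-variety $U$ with function field $K$. By smooth and proper base change, $\rho$ factors
through $\pi_1(U)$. For a closed point $P\in U$, the restriction of $\rho$ to a decomposition
group $D_P\cong\Gal_{k(P)}$ is the pure family $\rho_P$ given by the fibres at $P$. If
$\rho_\ell(D_P)$ is open in $\rho_\ell(\Gal_K)$, then $S_\ell(\rho_P)=S_\ell(\rho)$.

\begin{lemm}\label{indep}
Let $\rho$ and $\sigma$ be pure families over $K$.
\begin{enumerate}
\item[a)] The formal character of $S_\ell(\rho)$, and in particular its rank, is independent
of $\ell$.
\item[b)] If $\rho$ and $\sigma$ are disjoint at one prime, they are disjoint at every prime.
\item[c)] If $S_\ell(\rho\oplus\sigma)\to S_\ell(\sigma)$ is an isogeny for one prime, it is an
isogeny for every prime.
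\end{enumerate}
\end{lemm}

{\em Proof.} Given two primes, choose $P$ as in (E) 2) for both of them, and apply (B) to
$\rho_P$. This proves a). The group $S_\ell(\rho\oplus\sigma)$ is a subgroup of
$S_\ell(\rho)\times S_\ell(\sigma)$ and maps onto both factors of this product. Hence
$$\rk S_\ell(\rho)+\rk S_\ell(\sigma)-\rk S_\ell(\rho\oplus\sigma)$$
is the sum of the ranks of the factors which act non-trivially on both summands. Similarly,
$\rk S_\ell(\rho\oplus\sigma)-\rk S_\ell(\sigma)$ is the sum of the ranks of the factors which act
trivially on $\sigma_\ell^\sss$. Both numbers are independent of $\ell$ by a).\hfill$\Box$

\begin{prop}\label{global}
Let $Z/K$ be a smooth projective geometrically connected variety. Put
$\rho:=(\Hrm^i(Z_{\ol K},\Qq_\ell))_\ell$ and $\tau:=\rho^\sss$. There is a finite extension $E/K$
such that the groups $\Gamma_\ell:=\tau_\ell(\Gal_E)$ satisfy:
\begin{enumerate}
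\item[a)] Every $\Gamma_\ell$ has connected Zariski closure.
\item[b)] For almost all $\ell$, the group $\Gamma_\ell/\Gamma_\ell^+$ is abelian and
$r_\ell(\Gamma_\ell)\ge\rk S_\ell(\tau)$.
\item[c)] The map $\Gal_E\to\prod_\ell\Gamma_\ell$ is surjective.
\end{enumerate}
\end{prop}

{\em Proof.} A finite extension $E'/E$ does not change $\Gamma_\ell^+$ when $\ell>[E':E]$. So a)
and b) persist under finite extensions. It is therefore enough to achieve b). We then obtain a)
from (E) 1), and finally c) from (D) 1).

By (D) 2) we may assume that $\tau_\ell(\Gal_{\ol\Qq K})\subset\tau_\ell(\Gal_K)^+$ for almost all
$\ell$. Choose $U$ as above, and a closed point $P\in U$ such that $\rho_2(D_P)$ is open in
$\rho_2(\Gal_K)$. By Lemma \ref{indep} a), applied to $\rho$ and to $\rho_P$, we have
$$\rk S_\ell(\rho_P)=\rk S_2(\rho_P)=\rk S_2(\rho)=\rk S_\ell(\tau)\quad\mbox{for all }\ell.$$
Apply (C) to $\rho_P$. We get a finite extension $L/k(P)$, representations $\varphi_\ell$ and
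groups $R_\ell$. Put $E:=KL$, and let $D\subset D_P$ be the subgroup corresponding to $\Gal_L$.
The image of $\Gal_E$ in $\pi_1(U)$ is generated by $D$ and the image of $\Gal_{\ol\Qq K}$. Hence
\begin{equation}\label{gen}
\Gamma_\ell=\Gamma_\ell^+\cdot\tau_\ell(D)\quad\mbox{for almost all }\ell.
\end{equation}

Put $H_\ell:=\varphi_\ell(\Gal_L)$. By the Brauer--Nesbitt theorem, $H_\ell$ is the quotient of
$\tau_\ell(D)$ by a normal pro-$\ell$ subgroup. For large $\ell$ its index in $R_\ell(\Ff_\ell)$
is less than $\ell$. Then $H_\ell^+=R_\ell(\Ff_\ell)^+$, so $H_\ell/H_\ell^+$ is abelian. By
(\ref{gen}), $\Gamma_\ell/\Gamma_\ell^+$ is a quotient of $H_\ell/H_\ell^+$, and it is abelian
too. Finally, Lemma \ref{mono}, (A) and (C) give
$$r_\ell(\Gamma_\ell)\ge r_\ell(\tau_\ell(D))=r_\ell(H_\ell)=\rk S_\ell(\rho_P)=\rk S_\ell(\tau)$$
for almost all $\ell$.\hfill$\Box$

\section{Proof of the main theorems}

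{\em Proof of Theorem \ref{split}.} We prove the theorem together with two supplements, which
will be used for the corollaries. For almost all $\ell$:
\begin{enumerate}
\item[d)] Every pro-$\ell$ element of $\Gal_K$ lies in $\Gal_E$ and acts on $\Delta_\ell$ by an
inner automorphism.
\item[e)] If $W$ is an $S_\ell(\rho)$-submodule of $\rho_\ell^\sss$ without zero weight, then the
reduction of a $\Delta_\ell$-stable lattice in $W$ has no trivial composition factor.
\end{enumerate}

Take $K'$, $Z$ and $i$ from Lemma \ref{single}, and let $\tau$ be the semisimplification of
$(\Hrm^i(Z_{\ol K},\Qq_\ell))_\ell$. Its dimension $n$ is independent of $\ell$. Choose $E/K'$ as
in Proposition \ref{global}, and put $\Gamma_\ell:=\tau_\ell(\Gal_E)$. Let $I$ be the finite set
of primes at which $\Gamma_\ell\subset G_\ell(\tau)(\Qq_\ell)$ fails to satisfy the hypotheses of
Proposition \ref{local}.

For every $\ell$ the group $\Gamma_\ell$ is Zariski dense in $G_\ell(\tau)$. A linear Lie algebra
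in characteristic zero has the same derived algebra as its algebraic hull. Hence
$\Lie\Gamma_\ell$ contains $\Lie S_\ell(\tau)$, and it is the direct sum of a central subalgebra
and of the Lie algebras of the factors. In particular $[\Gamma_\ell,\Gamma_\ell]$ is open in
$S_\ell(\tau)(\Qq_\ell)$.

For $\ell\in I$ we can thus choose an open subgroup $\Gamma_\ell'\subset\Gamma_\ell$ which is the
product of a central subgroup and of compact open subgroups $U_F\subset F(\Qq_\ell)$, one for each
factor $F$. Its commutator subgroup is the product of the open subgroups
$[U_F,U_F]\subset F(\Qq_\ell)$. Replace $E$ by the fixed field of the inverse image of
$$\prod_{\ell\in I}\Gamma_\ell'\times\prod_{\ell\notin I}\Gamma_\ell.$$
By Proposition \ref{global} c), this product is exactly the image of the new group $\Gal_E$. Now
$\Pi=[\Gal_E,\Gal_E]$ maps onto the product of the commutator subgroups. So a)--e) hold for $\tau$
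over $K'$. For $\ell\in I$ we have just checked b). For $\ell\notin I$ we use Proposition
\ref{local} and Lemma \ref{rank} c), and in d) we also require $\ell>[E:K]$.

It remains to pass from $\tau$ to $\rho$. The restrictions of $\rho_\ell^\sss$ and $\tau_\ell$ to
$\Pi$ are semisimple, since $\Pi$ is normal in an open subgroup. By Lemma \ref{single},
$\rho_\ell^\sss|\Pi$ is a direct sum of modules which are isomorphic to $\Pi$-submodules of
$\tau_\ell$. These are $S_\ell(\tau)$-submodules, because $\tau_\ell(\Pi)$ is Zariski dense in
$S_\ell(\tau)$. We obtain an algebraic representation $f_\ell$ of $S_\ell(\tau)$ with
$$\rho_\ell^\sss|\Pi=f_\ell\circ\tau_\ell|\Pi.$$
The image of $f_\ell$ is connected and semisimple. It is also the commutator subgroup of the
Zariski closure of $\rho_\ell^\sss(\Gal_E)$. Hence it equals $S_\ell(\rho)$. The surjection
$f_\ell\colon S_\ell(\tau)\to S_\ell(\rho)$ is open on $\Qq_\ell$-points, and it maps each factor
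either onto a factor or to $1$. So a), b) and c) pass to $\rho$.

The surjection $\tau_\ell(\Pi)\to\Delta_\ell$ commutes with conjugation by $\Gal_E$, which gives
d). A module $W$ as in e) is a direct sum of modules isomorphic to $S_\ell(\tau)$-submodules of
$\tau_\ell$ without zero weight. So e) passes to $\rho$ by the Brauer--Nesbitt
theorem.\hfill$\Box$

The last step also shows that a field $E$ which satisfies a)--e) for a direct sum does so for each
summand.

{\em Proof of Theorem \ref{main}.} By Lemma \ref{indep} b), the families are pairwise disjoint at
every prime. Apply Theorem \ref{split} to $\rho:=\bigoplus_j\rho^{(j)}$. Each factor of
$S_\ell(\rho)$ acts non-trivially on exactly one summand. Hence part b) of that theorem gives
$\Delta_\ell=\prod_j\rho_\ell^{(j),\sss}(\Pi)$ for every $\ell$. By part a), the map
$$\Pi\longrightarrow\prod_{\ell\in\Ll}\ \prod_{j=1}^s\rho_\ell^{(j),\sss}(\Pi)$$
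is surjective. This is the asserted linear disjointness (cf.\ \cite[Remark 3.1]{GP}).

For the converse, let $\sigma$ be any family and $E/K$ any finite extension. Then $S_\ell(\sigma)$
is the derived group of the identity component of the Zariski closure of
$\sigma_\ell^\sss(\Gal_{E^\ab})$. So if the image of $\Gal_{E^\ab}$ on a sum of two families is
the product of the two images, the same is true of the groups $S_\ell$.\hfill$\Box$

{\em Proof of Corollary \ref{meet}.} Put $\Delta_\ell:=(\rho\oplus\sigma)_\ell^\sss(\Pi)$. Let
$N_\ell\subset\Delta_\ell$ be the product of the kernels of $\Delta_\ell$ on the two summands. By
Theorem \ref{split} a), the Galois group of the intersection over $E^\ab$ is
$\prod_\ell\Delta_\ell/N_\ell$.

The kernel of $S_\ell(\rho\oplus\sigma)$ on either summand has finite normal image in the adjoint
group $C_\ell$, hence trivial image. So $N_\ell$ maps trivially to $C_\ell(\Qq_\ell)$, and the
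intersection contains $M$. On the other hand, $N_\ell$ contains $\Delta_\ell\cap F(\Qq_\ell)$ for
each factor $F$ which acts trivially on a summand. By Theorem \ref{split} b), every class in
$\Delta_\ell/N_\ell$ thus has a representative in the product of the remaining factors. If the
class maps to $1$ in $C_\ell(\Qq_\ell)$, this representative is central in
$S_\ell(\rho\oplus\sigma)$. That centre is killed by $n!$.\hfill$\Box$

{\em Proof of Corollary \ref{torsion}.} Choose $E$ satisfying a)--e) for $\rho\oplus\sigma$, and
put $\Delta_\ell:=\sigma_\ell^\sss(\Pi)$. Let $\Pi_1$ and $\Pi_2$ be the kernels of $\Pi$ on the
families $\rho^\sss$ and $\rho$ respectively. By the proof of Theorem \ref{main}, $\Pi_1$ maps
onto $\prod_\ell\Delta_\ell$. The group $\Pi_1/\Pi_2$ is nilpotent, since it embeds in a product
of unipotent groups of bounded dimension.

Hence $\sigma^\sss(\Pi_2)$ contains a term of the closed lower central series of
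$\prod_\ell\Delta_\ell$. Every such term is open: almost all $\Delta_\ell$ are perfect, and all of
them have perfect Lie algebra. So $\sigma^\sss(\Pi_2)$ is open in $\prod_\ell\Delta_\ell$. This
means that $E^\ab K(\rho)\cap E^\ab K(\sigma^\sss)$ is finite over $E^\ab$. It therefore lies in
the maximal abelian extension of a finite extension of $E$, which proves a).

For b) it suffices to show that the invariants of $\Pi_2$ are finite. Let
$V_\ell:=\Hrm^q(Y_{\ol K},\Qq_\ell(d))$, and let $T_\ell\subset V_\ell$ be the image of the
integral cohomology. There is an exact sequence
$$0\to V_\ell/T_\ell\to\Hrm^q(Y_{\ol K},\Qq_\ell/\Zz_\ell(d))\to
\Hrm^{q+1}(Y_{\ol K},\Zz_\ell(d))_{\mathrm{tors}}\to0.$$
Its last term is finite. It is zero for almost all $\ell$, by comparison with singular cohomology.

By Lemma \ref{indep} a), $S_\ell(\sigma)$ has no zero weight for any $\ell$. The group
$\sigma_\ell^\sss(\Pi_2)$ is Zariski dense in $S_\ell(\sigma)$, so $V_\ell^{\Pi_2}=0$. Hence
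$(V_\ell/T_\ell)^{\Pi_2}$ is finite for every $\ell$. For almost all $\ell$ we have
$\sigma_\ell^\sss(\Pi_2)=\Delta_\ell$. Then $(T_\ell/\ell)^{\Pi_2}=0$ by e) and the
Brauer--Nesbitt theorem, and so $(V_\ell/T_\ell)^{\Pi_2}=0$.\hfill$\Box$

{\em Proof of Corollary \ref{max}.} Let $\rho$ be geometric, and let $E$ satisfy a)--e). By c) and
d), the image of $\Delta_\ell$ in the adjoint group equals $A_\ell(\rho)^+$ for almost all $\ell$.
A hyperspecial subgroup of a simply connected semisimple group is maximal compact. It is generated
by its $\ell$-Sylow subgroups, and it is a product of hyperspecial subgroups of the factors.

It follows that $\rho$ is maximal if and only if, for almost all $\ell$, the adjoint image of
$\Delta_\ell$ contains the image of a hyperspecial subgroup. By Theorem \ref{split} b), this holds
at $\ell$ if and only if each factor $F$ of $S_\ell(\rho)$ satisfies the following condition:
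\begin{quote}
The image of $\Pi\to F^\ad(\Qq_\ell)$ contains the image of a hyperspecial subgroup of the simply
connected cover of $F$.
\end{quote}
For a direct sum we use the same field $E$ for the sum and for the summands. The homomorphisms
$\Pi\to F^\ad(\Qq_\ell)$ which occur for the sum are exactly those which occur for at least one
summand. This proves a).

In the situation of b), Lemma \ref{indep} c) shows that for every $\ell$ the same homomorphisms
occur for $\rho\oplus\sigma$ as for $\sigma$. So $\rho\oplus\sigma$ is maximal, and $\rho$ is
maximal by a).\hfill$\Box$

\end{document}
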